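\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\newcommand{\dega}{\widehat{\deg}\,}
\newcommand{\mua}{\hat\mu}
\newcommand{\mumax}{\hat\mu_{\max}}
\newcommand{\mumin}{\hat\mu_{\min}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\oE}{\overline E}
\newcommand{\oF}{\overline F}
\newcommand{\oV}{\overline V}
\newcommand{\oW}{\overline W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
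\newcommand{\EE}{\mathbb E}
\newcommand{\C}{\mathbb C}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the semistability of exterior powers in Arakelov geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to exterior powers the slope inequality of Bost and Chen for tensor products. For every hermitian vector bundle $\oE$ of rank $n$ over the ring of integers of a number field, and every $k\le n$, we prove that
\[\mumax(\Lambda^k\oE)\le\mua_1(\oE)+\dots+\mua_k(\oE)+5\log\binom nk .\]
As in their theorem, the error is a multiple of the logarithm of the rank. It is $O(n)$ uniformly in $k$, whereas the tensor product theorem of Chen and Yuan leaves an error of order $n\log n$. The same bound controls the whole Harder--Narasimhan filtration. The order $n$ cannot be lowered unless exterior powers of semistable bundles are always semistable, a question that we leave open. The proof rests on a central limit theorem for anticommuting variables in which the error per variable does not depend on the dimension.
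\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
On a smooth projective curve over a field of characteristic zero, tensor products of semistable vector bundles are semistable, and so are exterior powers (see \cite{RR}). The second statement follows at once from the first, because $\Lambda^kE$ is a direct summand of $E^{\otimes k}$. For hermitian vector bundles over a ring of integers this deduction is not available. The projector onto antisymmetric tensors has denominator $k!$, and the denominator shows in the slopes. The aim of this article is to reduce this loss when $k$ is large.

\subsection{}
Let $K$ be a number field. A \emph{hermitian vector bundle} $\oE$ over $\Spec\OK$ consists of a projective $\OK$-module $E$ of finite rank $n$ and of a conjugation invariant family of hermitian norms on the spaces $E_\sigma$, $\sigma:K\hookrightarrow\C$. We write $\dega\oE$ for its Arakelov degree divided by $[K:\mathbb Q]$, and $\mua(\oE)=\dega\oE/n$ for its slope. The bundle is \emph{semistable} if no non-zero subbundle has a larger slope.

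Following Stuhler \cite{St} and Grayson \cite{Gr}, let $P_{\oE}$ be the least concave function on $[0,n]$ such that $\dega\oF\le P_{\oE}(\rk F)$ for every subbundle $\oF$. The \emph{successive slopes} of $\oE$ are the numbers $\mua_i(\oE)=P_{\oE}(i)-P_{\oE}(i-1)$. The first is $\mumax(\oE)$, the last is $\mumin(\oE)$, and
\[P_{\oE}(k)=\mua_1(\oE)+\dots+\mua_k(\oE).\]
The exterior power $\Lambda^k\oE$ carries the norms for which the wedge products of the vectors of an orthonormal basis form an orthonormal basis. Its slope is $k\mua(\oE)$.

\subsection{}
In 1997 Bost asked whether the maximal slope is additive under tensor product. Upper bounds with an error term were obtained by Chen \cite{Ch}, Andr\'e \cite{An}, and Gaudron and R\'emond \cite{GR}. The main theorem of Bost and Chen \cite[Theorem A]{BC} gives
\begin{equation}\label{eq:BC}
\mumax(\oE\otimes\oF)\le\mumax(\oE)+\mumax(\oF)+\tfrac12\log\min(\rk E,\rk F).
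\end{equation}
The error has recently been removed.

\begin{theo}[Chen and Yuan \cite{CY}]\label{thm:CY}
For all non-zero hermitian vector bundles $\oE$ and $\oF$ over $\Spec\OK$, one has $\mumax(\oE\otimes\oF)=\mumax(\oE)+\mumax(\oF)$.
\end{theo}

The corresponding question for exterior powers is the following.

\begin{prob}\label{pb}
Does one always have $\mumax(\Lambda^k\oE)=P_{\oE}(k)$? Equivalently, are the exterior powers of a semistable hermitian vector bundle semistable?
\end{prob}

The inequality $\mumax(\Lambda^k\oE)\ge P_{\oE}(k)$ is elementary. In the other direction, a line spanned by a decomposable vector has degree at most $P_{\oE}(k)$ by definition. The difficulty comes from the other vectors, and from subbundles of higher rank.

\subsection{}
To our knowledge, the best upper bounds available so far use the embedding of $\Lambda^k\oE$ in $\oE^{\otimes k}$, which multiplies archimedean norms by $\sqrt{k!}$. The results of Gaudron and R\'emond \cite[Th\'eor\`emes 1.1 and 1.3]{GR} give in this way
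\[\mumax(\Lambda^k\oE)\le k\mumax(\oE)+\tfrac12\log\binom nk+\tfrac12\log k!,\]
and Theorem \ref{thm:CY} gives
\begin{equation}\label{eq:old}
\mumax(\Lambda^k\oE)\le k\mumax(\oE)+\tfrac12\log k!.
\end{equation}
For $k=n/2$ both errors have order $n\log n$, although the logarithm of the rank of $\Lambda^kE$ has order $n$. So the analogue of \eqref{eq:BC} was not known for exterior powers.

For symmetric powers this analogue is false. In the $n$-th symmetric power of the trivial bundle of rank $n$, endowed with the quotient norms, the monomial $e_1\cdots e_n$ spans a line of degree $\frac12\log n!$, while the rank is at most $4^n$. We show that exterior powers behave better.

\begin{thmA}
Let $\oE$ be a hermitian vector bundle of rank $n$ over $\Spec\OK$. For $0\le k\le n$,
\[P_{\oE}(k)\le\mumax(\Lambda^k\oE)\le P_{\oE}(k)+5\log\binom nk .\]
For $1\le k\le n/2$ one also has
\[\mumax(\Lambda^k\oE)\le P_{\oE}(k)+k\Big(\frac12\log\frac nk+\log\log\frac{en}k+7\Big).\]
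\end{thmA}

In particular the error is at most $5n\log2$ for all $k$, and it is $O(k)$ when $k/n$ is bounded below. For any fixed $\alpha>1/2$ and large $n$, the second bound improves on \eqref{eq:old} throughout the range $n^\alpha\le k\le n/2$.

The same error controls all the successive slopes, for any tensor product of exterior powers. For $1\le k\le n/2$, let $\varepsilon(n,k)=\varepsilon(n,n-k)$ be the smallest of $\frac12\log k!$ and of the two error terms in Theorem A. Put $\varepsilon(n,0)=\varepsilon(n,n)=0$.

\begin{thmB}
Let $\oE_1,\dots,\oE_m$ be hermitian vector bundles over $\Spec\OK$, of ranks $n_1,\dots,n_m$, and let $0\le k_j\le n_j$. Let $\cF$ be the Harder--Narasimhan filtration of
\[\oW=\Lambda^{k_1}\oE_1\otimes\dots\otimes\Lambda^{k_m}\oE_m,\]
and let $\cG$ be the filtration of $W_K$ induced by the Harder--Narasimhan filtrations of the $\oE_j$. With $\varepsilon=\sum_j\varepsilon(n_j,k_j)$, one has
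\[\cG^{t+\varepsilon}\subset\cF^t\subset\cG^{t-\varepsilon}\qquad(t\in\mathbb R).\]
In particular the $i$-th slope of $\oW$ differs by at most $\varepsilon$ from the $i$-th jump of $\cG$.
\end{thmB}

When all the $k_j$ equal $1$, we have $\varepsilon=0$ and the statement is Theorem \ref{thm:CY}, which is used in the proof. Consequences for Weyl modules and for Euclidean lattices are given in \S\ref{sub:cons}.

\subsection{}
We do not settle Problem \ref{pb}. We have not tried to optimize the constants, and our bounds add nothing to \eqref{eq:old} when $k\le\sqrt n$. On the other hand, when $k/n$ stays away from $0$ and $1$, no bound of intermediate strength exists: if the error term $O(n)$ can be replaced by $o(n)$, then it can be replaced by $0$ for all $n$ and $k$ (Proposition \ref{prop:dich}).

\subsection{}
Let us describe the proof when $\oE$ is semistable of degree zero. Let $V$ be the maximal destabilizing subspace of $\Lambda^kE_K$. As in \cite{Ch} and \cite{BC}, we distinguish two cases according to the geometric stability of $V$.

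If $V$ is not geometrically stable, we deform the metrics of $\oE$, without decreasing the slope of $V$, until $\oE$ acquires a proper subbundle of degree zero. We then use induction on the rank. Inductions through the boundary of the space of stable lattices appear in \cite{SW} and \cite{RS}.

If $V$ is geometrically stable, we regard it as a quantum state of $k$ fermions, and the Harder--Narasimhan filtration of the exterior algebra as an observable. We mix $N$ copies of this state with $N$ copies of the vacuum by a discrete Fourier transform. The Fourier matrix has small height, so the slope per copy of $V$ drops by at most $\frac k2\log2N$. After mixing, each output is close to a Gaussian state, in which the mean of the observable is zero. The point is that $N$ need only be somewhat larger than $n/k$. In particular a bounded number of copies suffices when $k$ is comparable to $n$.

The central limit theorem for anticommuting variables is due to Hudson \cite{Hu}. Rates of convergence in other distances, which depend on the number of modes, are given in \cite{LB} and \cite{CSG}. We need an error per mode which does not depend on that number (Theorem \ref{thm:clt}). It comes from a Poincar\'e inequality for odd elements, which holds for \emph{every} state once it has been mixed with the vacuum (Lemma \ref{lem:poinc}). The passage from a Poincar\'e inequality to a rate of convergence adapts known arguments: see \cite{JB}, \cite{CFP} and \cite{Co} for random vectors, and \cite{BM} for bosons. The form of Theorem A was suggested by the theorem of Kalton and Roberts on nearly additive set functions \cite{KR}, which we do not use.

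Section 2 collects the properties of Harder--Narasimhan filtrations that we need. Section 3 treats subspaces which are not geometrically stable. Section 4, which is independent of the others, contains the central limit theorem, and Section 5 applies it to stable subspaces. Theorems A and B are proved in Section 6.

\section{Filtrations and exterior powers}

In this section we recall the slope formalism and reduce our theorems to the case of semistable bundles.

\subsection{Filtrations}\label{sub:filt}
A \emph{filtration} of a finite dimensional vector space is a decreasing family of subspaces $(\cF^t)_{t\in\mathbb R}$ which is exhaustive, separated and left continuous. Filtrations pass to direct sums, tensor products and exterior powers \cite[\S5]{BC}. We put $\cF^{t+}=\bigcup_{s>t}\cF^s$, and we count the jump $t$ with multiplicity $\dim\cF^t/\cF^{t+}$.

To a filtration $\cF$ of a hermitian space we attach the self-adjoint operator $A_\cF$ whose eigenspaces for the eigenvalues $\ge t$ span $\cF^t$. Its trace is the sum of the jumps, and $A_{\cF\otimes\cG}=A_\cF\otimes1+1\otimes A_\cG$. If $\Pi^t$ is the orthogonal projection onto $\cF^t$, then $A_\cF=t_0+\int_{t_0}^\infty\Pi^t\,dt$ for $t_0$ negative enough. Hence
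\begin{equation}\label{eq:mono}
\cF^t\subset\cG^{t-c}\ \text{ for all }t\quad\Longrightarrow\quad A_\cF\le A_\cG+c .
\end{equation}

\subsection{Harder--Narasimhan filtrations}
Let $\oW$ be a hermitian vector bundle over $\Spec\OK$. A subspace $V$ of $W_K$ defines a saturated subbundle $\oV$ and a quotient bundle. The \emph{Harder--Narasimhan filtration} $\cF_{\oW}$ is the unique filtration of $W_K$ whose non-zero subquotients $\cF^t/\cF^{t+}$ are semistable of slope $t$ \cite[\S7.2]{BC}. Its jumps are the successive slopes, so their sum is $\dega\oW$. It is compatible with orthogonal direct sums and with finite extensions of $K$ \cite[Proposition 1.2]{BC}, and we enlarge $K$ whenever convenient.

We use the following standard facts. One has $\mumin(\oW)=-\mumax(\oW^\vee)$. If all the subquotients of a flag of $\oW$ satisfy $\mumax\le c$ (resp. $\mumin\ge c$), then so does $\oW$. Finally, for a non-zero linear map $f:W_K\to W'_K$, let $h(f)$ be its height, that is, the normalized sum over all places of the logarithms of its operator norms. Then $\mumin(\oW)\le\mumax(\oW')+h(f)$ \cite[\S2.6]{BC}. Applied to the map from $\cF^t_{\oW}$ to the quotient of $W'_K$ by $\cF^{t-c}_{\oW'}$, this gives
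\begin{equation}\label{eq:funct}
h(f)\le c\quad\Longrightarrow\quad f(\cF^t_{\oW})\subset\cF^{t-c}_{\oW'} .
\end{equation}

The subquotients of $\cF_{\oE}\otimes\cF_{\oF}$ are orthogonal direct sums of tensor products of subquotients of $\cF_{\oE}$ and $\cF_{\oF}$. Theorem \ref{thm:CY} therefore yields
\begin{equation}\label{eq:tens}
\cF_{\oE\otimes\oF}=\cF_{\oE}\otimes\cF_{\oF}.
\end{equation}

\subsection{Reduction to semistable bundles}
For $n\ge1$ and $0\le k\le n$, let
\[\delta(n,k)=\sup\,\mumax(\Lambda^k\oE),\]
where the supremum runs over all number fields $K$ and all semistable bundles $\oE$ of rank $n$ and degree zero over $\Spec\OK$. Rescaling the norms and passing to duals, we see that for any semistable $\oE$ of rank $n$ all the successive slopes of $\Lambda^k\oE$ lie within $\delta(n,k)$ of $k\mua(\oE)$.

\begin{lemm}\label{lem:delta}
One has $0\le\delta(n,k)\le\frac12\log k!$ and $\delta(n,k)=\delta(n,n-k)$. Moreover
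\[\delta(n',k')+\delta(n'',k'')\le\delta(n'+n'',k'+k'').\]
\end{lemm}

\begin{proof}
The lower bound holds because $\mua(\Lambda^k\oE)=0$, and the upper bound is \eqref{eq:old}. The symmetry follows from the isometry $\Lambda^k\oE\simeq\Lambda^{n-k}\oE^\vee\otimes\det\oE$. For the last inequality, take semistable bundles $\oE'$ and $\oE''$ of degree zero over a common field. Their direct sum is semistable, and $\Lambda^{k'}\oE'\otimes\Lambda^{k''}\oE''$ is a direct summand of $\Lambda^{k'+k''}(\oE'\oplus\oE'')$.
\end{proof}

Consider a filtration of $E_K$ with non-zero subquotients $\overline G_1,\dots,\overline G_m$ at the indices $t_1>\dots>t_m$. The subquotient of index $t$ of the induced filtration on $\Lambda^k\oE$ is isometric to
\begin{equation}\label{eq:gr}
\bigoplus_{\sum k_i=k,\ \sum k_it_i=t}\Lambda^{k_1}\overline G_1\otimes\dots\otimes\Lambda^{k_m}\overline G_m .
\end{equation}
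To see this, choose at each place an orthonormal basis adapted to the flag.

\begin{prop}\label{prop:red}
Let $\oE$ be any hermitian vector bundle of rank $n$. Put $\delta=\delta(n,k)$, $\cF=\cF_{\Lambda^k\oE}$ and $\cG=\Lambda^k\cF_{\oE}$. Then $\cG^{t+\delta}\subset\cF^t\subset\cG^{t-\delta}$ for all $t$, and
\[P_{\oE}(k)\le\mumax(\Lambda^k\oE)\le P_{\oE}(k)+\delta .\]
\end{prop}

\begin{proof}
By \eqref{eq:gr}, \eqref{eq:tens} and Lemma \ref{lem:delta}, the successive slopes of $\cG^s/\cG^{s+}$ lie in $[s-\delta,s+\delta]$. So the subbundle $\cG^{t+\delta}$ has minimal slope $\ge t$, and the quotient by $\cG^{t-\delta}$ has maximal slope $<t$. The two inclusions follow from \eqref{eq:funct}. The largest jump of $\cG$ is $P_{\oE}(k)$, and the corresponding step of $\cG$ is a subbundle of slope $P_{\oE}(k)$. This gives the last assertion.
\end{proof}

\subsection{Multiplication and contraction}
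We write $\Lambda\oE$ for the orthogonal direct sum of the $\Lambda^j\oE$.

\begin{lemm}\label{lem:mult}
Let $\oE$ be semistable of rank $n$ and degree zero, and let $\cF=\cF_{\Lambda\oE}$. Multiplication by an element of $\Lambda^pE_K$ and contraction by an element of $\Lambda^pE_K^\vee$ both send $\cF^t$ into $\cF^{t-c}$, where $c=\delta(n,p)+\frac12\log\binom np$.
\end{lemm}

\begin{proof}
The maps $\Lambda^pE\otimes\Lambda E\to\Lambda E$ and $\Lambda^pE^\vee\otimes\Lambda E\to\Lambda E$ are defined over $\OK$. In the bases derived from an orthonormal basis of $E_\sigma$, their matrices have entries $0,\pm1$, with at most one non-zero entry in each column and at most $\binom np$ in each row. So their heights are at most $\frac12\log\binom np$. Both $\Lambda^p\oE$ and $\Lambda^p\oE^\vee$ have minimal slope at least $-\delta(n,p)$. We conclude by \eqref{eq:tens} and \eqref{eq:funct}.
\end{proof}

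\section{Subspaces which are not geometrically stable}

Let $V$ be a subspace of dimension $r\ge1$ of $\Lambda^kE_K$, and let $w_V\in\Lambda^r(\Lambda^kE_K)$ be a Pl\"ucker vector of $V$. We call $V$ \emph{geometrically stable} if the orbit of $w_V$ under $\mathrm{SL}(E_{\overline K})$ is closed and its stabilizer is finite. In this section we bound the slope of the other subspaces in terms of bundles of smaller rank.

\begin{prop}\label{prop:unst}
Let $\oE$ be semistable of rank $n\ge2$ and degree zero, and let $V$ be a non-zero subspace of $\Lambda^kE_K$ which is not geometrically stable. Then
\[\mua(\oV)\le\delta(n',k')+\delta(n'',k'')\]
for some decompositions $n=n'+n''$ and $k=k'+k''$ with $n',n''\ge1$, $0\le k'\le n'$ and $0\le k''\le n''$.
\end{prop}

\begin{proof}
By the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}, some non-trivial one-parameter subgroup of $\mathrm{SL}(E_{\overline K})$ has only non-negative weights on $w_V$. After enlarging $K$, its weight spaces give a filtration $\cG$ of $E_K$ with the following properties. The jumps of $\cG$ are not all zero, their sum is zero, and $w_V$ lies in the step of index $0$ of the induced filtration.

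Let $A_\sigma$ be the operator attached to $\cG$ on $E_\sigma$. For $s\ge0$, let $\oE_s$ be the module $E$ with the norms $x\mapsto\|e^{-sA_\sigma}x\|_\sigma$. It has degree zero, since $\tr A_\sigma=0$. The vector $w_V$ is a sum of eigenvectors with non-negative eigenvalues for the operator induced by $A_\sigma$, so its norms do not increase with $s$. Consequently
\[\mua(\oV)\le\mumax(\Lambda^k\oE_s)\qquad(s\ge0).\]

Let $m(s)$ be the largest slope of a subbundle of $\oE_s$ of rank strictly between $0$ and $n$. The maximum exists because only finitely many subbundles have degree above a given bound \cite{Gr}. The function $m$ is Lipschitz and $m(0)\le0$. If $t_1>0$ is the largest jump of $\cG$, the slope of $\cG^{t_1}$ in $\oE_s$ grows like $t_1s$, so $m(s)$ tends to $+\infty$. Choose $s$ with $m(s)=0$.

Then $\oE_s$ is semistable and has a non-zero proper subbundle $\oE'$ of degree zero. Both $\oE'$ and $\oE''=\oE_s/\oE'$ are semistable of degree zero. By \eqref{eq:gr}, the bundle $\Lambda^k\oE_s$ has a flag with subquotients $\Lambda^{k'}\oE'\otimes\Lambda^{k''}\oE''$, and Theorem \ref{thm:CY} gives the result.
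\end{proof}

\section{A central limit theorem for anticommuting variables}

This section involves only finite dimensional linear algebra. We write $\{X,Y\}=XY+YX$, and $\|\cdot\|$ denotes the operator norm.

\subsection{States and independent families}\label{sub:car}
Let $H$ be a hermitian space with orthonormal basis $e_1,\dots,e_n$. On $\Lambda H$, let $a_i^*$ be multiplication by $e_i$. Its adjoint $a_i$ is contraction by the $i$-th vector of the dual basis. These operators satisfy
\[\{a_i,a_j\}=0,\qquad\{a_i,a_j^*\}=\delta_{ij},\]
and $\cA=\End(\Lambda H)$ is the universal $*$-algebra with these generators and relations. It is graded by parity, the $a_i$ being odd.

We call \emph{family} any $n$-tuple $x=(x_i)$ in a $*$-algebra which satisfies the same relations. It defines a $*$-homomorphism $F\mapsto F(x)$ on $\cA$. Two families \emph{anticommute} if the members of the first anticommute with the members of the second and with their adjoints. For $F\in\cA$ of parity $p$, put
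\[D_iF=a_iF-(-1)^pFa_i,\qquad D_i'F=a_i^*F-(-1)^pFa_i^* .\]
For odd $F$ one has $(D_i'F)^*=D_i(F^*)$.

By a \emph{state} we mean a linear form $F\mapsto\tr(\varrho F)$ on $\cA$, where the \emph{density matrix} $\varrho$ is positive semidefinite, has trace one, and preserves the degree in $\Lambda H$. A state vanishes on odd elements and is invariant under $a_i\mapsto\zeta a_i$ for $|\zeta|=1$. A state $\xi$ is \emph{isotropic of density $\theta$} if $\xi(a_i^*a_j)=\theta\delta_{ij}$. An example is the \emph{Gaussian state} $\omega_\theta$, whose density matrix is the scalar $\theta^j(1-\theta)^{n-j}$ on $\Lambda^jH$. The state $\omega_0$ is the \emph{vacuum}. For a state $\xi$ and $F\in\cA$ we put
\[\|F\|_\xi=\xi(F^*F)^{1/2},\qquad\cD_\xi(F)=\sum_{i=1}^n\big(\|D_iF\|_\xi^2+\|D_i(F^*)\|_\xi^2\big).\]

Let $\rho_1,\dots,\rho_m$ be states. On $\Lambda(H^{\oplus m})=(\Lambda H)^{\otimes m}$, the $m$ summands give pairwise anticommuting families $x^{(1)},\dots,x^{(m)}$. The tensor product of the density matrices defines an expectation $\EE$, for which
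\[\EE\big[F_1(x^{(1)})\cdots F_m(x^{(m)})\big]=\rho_1(F_1)\cdots\rho_m(F_m).\]
We say that these families are \emph{independent}, with \emph{laws} $\rho_1,\dots,\rho_m$. We put $\langle X,Y\rangle=\EE[X^*Y]$, and write $\|\cdot\|_2$ for the associated seminorm.

\emph{Averaging} over some of the families is the linear map which, in a product as above, replaces their factors by the corresponding expectations. Since states vanish on odd elements, it commutes with adjoints and is left and right linear over the algebra generated by the remaining families. It preserves $\EE$, so it is an orthogonal projection for $\langle\cdot,\cdot\rangle$.

If $u\in\mathbb R^m$ is a unit vector, then $c=\sum u_\alpha x^{(\alpha)}$ is a family. Its law is the state $F\mapsto\EE F(c)$. Orthogonal unit vectors give anticommuting families, and unit vectors with disjoint supports give independent families. As $x^{(\alpha)}-u_\alpha c$ anticommutes with $c$, every odd $F$ satisfies
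\begin{equation}\label{eq:chain}
\{x_i^{(\alpha)},F(c)\}=u_\alpha(D_iF)(c),\qquad\{x_i^{(\alpha)*},F(c)\}=u_\alpha(D_i'F)(c).
\end{equation}

\begin{theo}\label{thm:clt}
Let $\rho$ be an isotropic state of density $\theta>0$, and let $N\ge1$. Let $a^{(1)},\dots,a^{(2N)}$ be independent families, the first $N$ with law $\rho$ and the others with law $\omega_0$. Let $\xi_N$ be the law of $(2N)^{-1/2}\sum_\alpha a^{(\alpha)}$. If $B\in\cA$ is even and self-adjoint, and $\|D_iB\|\le L$ for all $i$, then
\[|\xi_N(B)-\omega_{\theta/2}(B)|\le2nL\sqrt{\frac{\theta}{(1-\theta/2)N}}\,.\]
\end{theo}

For the rest of the section we put $\xi=\xi_1$ and $\vartheta=\theta/2$. The state $\xi$ is isotropic of density $\vartheta$. Grouping $a^{(\alpha)}$ with $a^{(N+\alpha)}$, we see that $\xi_N$ is the law of $N^{-1/2}(x^{(1)}+\dots+x^{(N)})$, where the $x^{(\alpha)}$ are independent with law $\xi$.

\subsection{A Poincar\'e inequality for odd elements}

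\begin{lemm}\label{lem:poinc}
Every odd $F\in\cA$ satisfies $\|F\|_\xi^2+\|F^*\|_\xi^2\le\cD_\xi(F)$.
\end{lemm}

\begin{proof}
Let $y$ and $b$ be independent with laws $\rho$ and $\omega_0$, and let $\EE_b$ be the averaging over $b$. The families $x=(y+b)/\sqrt2$ and $x'=(y-b)/\sqrt2$ anticommute. By the symmetry $b\mapsto-b$, both have law $\xi$, and $Q=\EE_bF(x)$ is equal to $\EE_bF(x')$.

Put $Y=F(x)+F(x')$. Since $F$ is odd, $F(x)$ anticommutes with $F(x')^*$. Hence
\[\{Y^*,Y\}=\{F^*,F\}(x)+\{F^*,F\}(x').\]
Take expectations, and use that $\EE_bY=2Q$ and that $\EE_b$ is an orthogonal projection. We get
\begin{equation}\label{eq:mon}
\|Q\|_2^2+\|Q^*\|_2^2\le\tfrac12\big(\|F\|_\xi^2+\|F^*\|_\xi^2\big).
\end{equation}

Let $\Pi$ be the orthogonal projection onto the common kernel of the $b_i$. For every $X$ we have $\EE X=\EE[\Pi X\Pi]$ and $\Pi X\Pi=\EE_b(X)\Pi$. Therefore $\EE[F(x)^*\Pi F(x)]=\|Q\|_2^2$. Moreover $1-\Pi\le\sum_ib_i^*b_i$, and \eqref{eq:chain} gives $b_iF(x)\Pi=2^{-1/2}(D_iF)(x)\Pi$. It follows that
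\[\|F\|_\xi^2-\|Q\|_2^2=\EE[F(x)^*(1-\Pi)F(x)]\le\tfrac12\sum_i\|D_iF\|_\xi^2 .\]
Add the same inequality for $F^*$ and use \eqref{eq:mon}.
\end{proof}

\subsection{Integration by parts}

\begin{lemm}\label{lem:stein}
For every odd $G\in\cA$ and every $i$,
\[\big|\xi_N(a_i^*G)-\vartheta\,\xi_N(D_i'G)\big|^2\le\frac\vartheta N\,\cD_{\xi_N}(G).\]
\end{lemm}

\begin{proof}
Let $x=N^{-1/2}\sum x^{(\alpha)}$ as above, and let $\EE^{(\alpha)}$ be the averaging over all the families other than $x^{(\alpha)}$. Define odd elements $g$ and $R$ of $\cA$ by
\[g(x^{(1)})=\EE^{(1)}G(x),\qquad R=\sqrt N\,g-\sum_j\big(\xi_N(D_j'G)\,a_j+\xi_N(D_jG)\,a_j^*\big).\]
Replacing $G$ by $G^*$ replaces $R$ by $R^*$. By permutation symmetry, $\xi_N(a_i^*G)=\sqrt N\,\xi(a_i^*g)$. Also $\xi(a_i^*a_j)=\vartheta\delta_{ij}$ and $\xi(a_i^*a_j^*)=0$. So the left-hand side of the lemma is $|\xi(a_i^*R)|^2$, which is at most $\vartheta\|R\|_\xi^2$ by the Cauchy--Schwarz inequality.

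Fix $j$, and put $Y=(D_jG)(x)$ and $Y_\alpha=\EE^{(\alpha)}Y-\EE Y$. By \eqref{eq:chain}, we have $(D_jR)(x^{(1)})=Y_1$. The $Y_\alpha$ are pairwise orthogonal, they have the same norm, and $\langle Y_\alpha,Y\rangle=\|Y_\alpha\|_2^2$. Bessel's inequality gives $N\|Y_1\|_2^2\le\|Y\|_2^2$, that is,
\[\|D_jR\|_\xi^2\le N^{-1}\|D_jG\|_{\xi_N}^2 .\]
The same holds for $R^*$ and $G^*$. By Lemma \ref{lem:poinc}, we obtain $\|R\|_\xi^2\le\cD_\xi(R)\le N^{-1}\cD_{\xi_N}(G)$.
\end{proof}

Now let $x$ and $z$ be independent families with laws $\xi_N$ and $\omega_\vartheta$, and let $\EE_z$ be the averaging over $z$. Every odd element $X$ of the algebra which they generate satisfies
\begin{equation}\label{eq:kms}
\EE_z[z_iX]=(1-\vartheta)\,\EE_z\{z_i,X\},\qquad\EE_z[z_i^*X]=\vartheta\,\EE_z\{z_i^*,X\}.
\end{equation}
It is enough to check this for $X=X_1(x)X_2(z)$ with $X_1$ even and $X_2$ odd, since all terms vanish when the parities are reversed. The identities then follow from the cyclicity of the trace and from the relation $(1-\vartheta)a_i\varrho=\vartheta\varrho a_i$, where $\varrho$ is the density matrix of $\omega_\vartheta$.

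\begin{lemm}\label{lem:smooth}
Let $0<\phi<\pi/2$ and $c=x\cos\phi+z\sin\phi$. Let $F\in\cA$ be odd, and define $G\in\cA$ by $G(x)=\EE_zF(c)$. Then
\[\cD_{\xi_N}(G)\le\frac{2\cot^2\phi}{1-\vartheta}\,\|F\|^2 .\]
\end{lemm}

\begin{proof}
Put $Y_j=\EE_z[z_jF(c)]$. By \eqref{eq:kms} and \eqref{eq:chain},
\[Y_j=(1-\vartheta)\sin\phi\;\EE_z(D_jF)(c)=(1-\vartheta)\tan\phi\;(D_jG)(x).\]
The elements $z_j^*Y_j$ are pairwise orthogonal, and
\[\|z_j^*Y_j\|_2^2=(1-\vartheta)\|Y_j\|_2^2,\qquad\langle z_j^*Y_j,F(c)\rangle=\|Y_j\|_2^2 .\]
By Bessel's inequality, $\sum_j\|Y_j\|_2^2\le(1-\vartheta)\|F\|^2$. Hence $\sum_j\|D_jG\|_{\xi_N}^2$ is at most $(1-\vartheta)^{-1}\cot^2\phi\,\|F\|^2$. The same argument applies to $F^*$ and $G^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}
Let $c=x\cos\phi+z\sin\phi$ for $0\le\phi\le\pi/2$. Its derivative $\dot c=-x\sin\phi+z\cos\phi$ is a family which anticommutes with $c$. Applying the Leibniz rule to monomials, we get
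\[\frac d{d\phi}B(c)=\sum_i\big(\dot c_i^*\,(D_iB)(c)+\dot c_i\,(D_i'B)(c)\big).\]
Since $B$ is even and self-adjoint, $D_iB$ is odd and $D_i'B=-(D_iB)^*$. Thus
\begin{equation}\label{eq:der}
\frac d{d\phi}\EE B(c)=2\operatorname{Re}\sum_i\EE\big[\dot c_i^*\,(D_iB)(c)\big].
\end{equation}

Fix $i$ and $0<\phi<\pi/2$. Put $F=D_iB$, and let $G$ be as in Lemma \ref{lem:smooth}. By \eqref{eq:kms} and \eqref{eq:chain},
\[\EE[z_i^*F(c)]=\vartheta\sin\phi\;\EE(D_i'F)(c),\qquad\xi_N(D_i'G)=\cos\phi\;\EE(D_i'F)(c).\]
Since $\EE[x_i^*F(c)]=\xi_N(a_i^*G)$, it follows that
\[\EE[\dot c_i^*F(c)]=-\sin\phi\,\big(\xi_N(a_i^*G)-\vartheta\,\xi_N(D_i'G)\big).\]
By Lemmas \ref{lem:stein} and \ref{lem:smooth}, the modulus of this number is at most
\[L\cos\phi\,\sqrt{\frac{2\vartheta}{(1-\vartheta)N}}\,.\]
The law of $c$ is $\xi_N$ at $\phi=0$ and $\omega_\vartheta$ at $\phi=\pi/2$. Integrating \eqref{eq:der} gives the theorem. \qed

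\section{Geometrically stable subspaces}

In this section $\oE$ is semistable of rank $n$ and degree zero, and $\gamma$ is a real number such that $\gamma\ge\frac12$ and
\begin{equation}\label{eq:gamma}
\delta(n,p)\le\big(\gamma-\tfrac12\big)\log\binom np\qquad(0\le p\le n).
\end{equation}
We also fix an integer $N\ge1$ and a real number $\eta\in(0,1)$, and we assume that $K$ contains a primitive $2N$-th root of unity $\zeta$. We embed $K$ in $\C$ and put $H=E\otimes_{\OK}\C$. We give $H$ an \emph{auxiliary} hermitian structure, which need not be the one provided by $\oE$, and we use the notation of \S\ref{sub:car}.

Let $\cF$ be the filtration of $\Lambda H$ obtained from $\cF_{\Lambda\oE}$ by extension of scalars, and let $A=A_\cF$. This operator preserves the degree. Its trace on $\Lambda^jH$ is $\dega\Lambda^j\oE=0$, so that
\begin{equation}\label{eq:zero}
\omega_\vartheta(A)=0\qquad(0\le\vartheta\le1).
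\end{equation}

\subsection{Regularization of the filtration}
To apply Theorem \ref{thm:clt}, we approximate $A$ by an operator with small commutators.

\begin{lemm}\label{lem:reg}
There is a self-adjoint operator $B$ on $\Lambda H$, preserving the degree, such that
\[A\le B\le A+2\gamma\eta n\qquad\text{and}\qquad\|D_iB\|\le\gamma\log(1/\eta)\ \text{ for all }i.\]
\end{lemm}

\begin{proof}
Put $L=\gamma\log(1/\eta)$. Let $\cA_d$ be the span of the products of at most $d$ of the operators $a_i$ and $a_i^*$. Define a filtration of $\Lambda H$ by graded subspaces by
\[\cG^t=\sum_{d\ge0}\cA_d\,\cF^{t+Ld},\]
and let $B=A_\cG$. Clearly $\cF^t\subset\cG^t$ and $\cA_1\cG^t\subset\cG^{t-L}$.

By the anticommutation relations, $\cA_d$ is spanned by the operators which contract by an element of $\Lambda^qH^\vee$ and then multiply by an element of $\Lambda^pH$, with $p+q\le d$. By Lemma \ref{lem:mult} and \eqref{eq:gamma}, such an operator sends $\cF^{t+Ld}$ into $\cF^{t-c}$, where
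\[c=\gamma\log\Big(\binom np\eta^p\Big)+\gamma\log\Big(\binom nq\eta^q\Big)\le2\gamma n\log(1+\eta)\le2\gamma\eta n .\]
So $\cG^t\subset\cF^{t-2\gamma\eta n}$, and the first assertion follows from \eqref{eq:mono}.

Let $u$ be one of $u_1=a_i+a_i^*$ and $u_2=\sqrt{-1}\,(a_i-a_i^*)$. It is unitary and self-adjoint, and $u\cG^t\subset\cG^{t-L}$. By \eqref{eq:mono}, we have $uBu\le B+L$. Conjugating by $u$ gives $B\le uBu+L$. Hence $\|uB-Bu\|\le L$. Since $a_i=\frac12(u_1-\sqrt{-1}\,u_2)$, we get $\|D_iB\|\le L$.
\end{proof}

\subsection{The slope inequality}
For $m\ge1$ and $k\ge0$, put
\begin{equation}\label{eq:Phi}
\Phi(m,k)=\frac k2\log(2N)+\gamma\Big(4\eta m+\frac{14}3\log\frac1\eta\cdot\sqrt{\frac{km}N}\,\Big).
\end{equation}

\begin{prop}\label{prop:stable}
Let $1\le k\le n/2$, let $\mu=\mumax(\Lambda^k\oE)$, and let $V=\cF^\mu_{\Lambda^k\oE}$ be the maximal destabilizing subspace. If $V$ is geometrically stable, then $\mu\le\Phi(n,k)$.
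\end{prop}

\begin{proof}
We first choose the auxiliary structure, following Kempf and Ness \cite{KN}. The orbit of $w_V$ under $\mathrm{SL}(H)$ is closed, so it contains a vector of minimal norm. After changing the hermitian structure of $H$, we may assume that $w_V$ is such a vector. Let $\rho$ be the state whose density matrix is the orthogonal projection onto $V_\C$ divided by $\dim V$. For a self-adjoint traceless matrix $X=(X_{ij})$, the derivative of $\|e^{sX}w_V\|^2$ at $s=0$ is a positive multiple of $\sum X_{ij}\rho(a_i^*a_j)$, and it vanishes. So the matrix $(\rho(a_i^*a_j))$ is scalar. Its trace is $k$. Hence $\rho$ is isotropic of density $\theta=k/n$.

Next consider the bundle $\Lambda(\oE^{\oplus2N})=(\Lambda\oE)^{\otimes2N}$, and let $\widetilde\cF$ be its Harder--Narasimhan filtration. By \eqref{eq:tens}, it is the tensor power of $\cF_{\Lambda\oE}$. Let $a^{(1)},\dots,a^{(2N)}$ be the families attached to the summands of $H^{\oplus2N}$. The operator attached to $\widetilde\cF$ is then $\widetilde A=\sum_\alpha A(a^{(\alpha)})$. The subspace
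\[\widetilde V=V^{\otimes N}\otimes(\Lambda^0E_K)^{\otimes N}\subset\Lambda^{kN}(E_K^{\oplus2N})\]
is contained in $\widetilde\cF^{N\mu}$.

Let $g=(\zeta^{\alpha\beta})_{1\le\alpha,\beta\le2N}$ act on $E^{\oplus2N}$. Its entries are integral, and at every archimedean place it is $\sqrt{2N}$ times a unitary matrix. So $\Lambda^{kN}g$ has height at most $\frac{kN}2\log(2N)$. By \eqref{eq:funct}, it sends $\widetilde V$ into $\widetilde\cF^\tau$, where
\[\tau=N\mu-\frac{kN}2\log(2N).\]
The operator $U$ induced by $g/\sqrt{2N}$ on $\Lambda(H^{\oplus2N})$ is unitary for the auxiliary structure, and it is proportional to $\Lambda^{kN}g$ in degree $kN$. Give the first $N$ families the law $\rho$ and the others the law $\omega_0$. The density matrix of the resulting expectation is supported on $\widetilde V_\C$. Therefore
\[\EE[U^*\widetilde AU]\ge\tau .\]

We have $U^*a^{(\alpha)}U=(2N)^{-1/2}\sum_\beta\zeta^{\alpha\beta}a^{(\beta)}$. The expectation is unchanged when each $a^{(\beta)}$ is multiplied by a complex number of modulus one. So each of these $2N$ families has the law $\xi_N$ of Theorem \ref{thm:clt}. It follows that $2N\xi_N(A)\ge\tau$, that is,
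\begin{equation}\label{eq:mix}
\mu\le\frac k2\log(2N)+2\,\xi_N(A).
\end{equation}

Finally let $B$ be given by Lemma \ref{lem:reg}. By \eqref{eq:zero}, we have $\omega_{\theta/2}(B)\le2\gamma\eta n$. As $\theta\le\frac12$, we also have $2(1-\theta/2)^{-1/2}\le4/\sqrt3<7/3$. Theorem \ref{thm:clt} now gives
\[\xi_N(A)\le\xi_N(B)\le2\gamma\eta n+\frac73\,\gamma\log\frac1\eta\cdot\sqrt{\frac{kn}N}\,.\]
Together with \eqref{eq:mix}, this proves the proposition.
\end{proof}

\section{Proof of the main theorems}

We now combine Propositions \ref{prop:unst} and \ref{prop:stable}. The parameter $\gamma$ is itself an upper bound for the quantities to be estimated, but it appears with a small coefficient and can be absorbed.

\subsection{Induction on the rank}
For $n\ge2$, put
\[\Gamma_n=\max_{0<p<m\le n}\ \delta(m,p)\Big/\log\binom mp .\]
This number is finite by Lemma \ref{lem:delta}.

\begin{prop}\label{prop:ind}
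Let $\gamma\ge\Gamma_n+\frac12$, let $N\ge1$ be an integer, and let $0<\eta<1$. Define $\Phi$ by \eqref{eq:Phi}. Then $\delta(m,k)\le\Phi(m,k)$ whenever $1\le m\le n$ and $0\le k\le m$.
\end{prop}

\begin{proof}
The function $\Phi$ is positive and increasing in $k$. By the Cauchy--Schwarz inequality,
\[\Phi(m',k')+\Phi(m'',k'')\le\Phi(m'+m'',k'+k'').\]
We argue by induction on $m$. By the symmetry of $\delta$ we may assume that $k\le m/2$. The case $k=0$ is trivial, and it covers $m=1$.

Let $k\ge1$, let $\oE$ be semistable of rank $m$ and degree zero, and let $V$ be the maximal destabilizing subspace of $\Lambda^kE_K$. If $V$ is not geometrically stable, then $\mua(\oV)\le\Phi(m,k)$ by Proposition \ref{prop:unst}, the induction hypothesis and the inequality above. Otherwise Proposition \ref{prop:stable} applies, since \eqref{eq:gamma} holds in rank $m$.
\end{proof}

\subsection{Choice of the parameters}

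\begin{prop}\label{prop:final}
One has $\delta(n,k)\le\varepsilon(n,k)$ for $0\le k\le n$.
\end{prop}

\begin{proof}
In view of Lemma \ref{lem:delta}, it remains to bound $\delta(n,k)$ by the two error terms of Theorem A when $1\le k\le n/2$.

We first show that $\Gamma_n\le5$. Choose $(m,k)$ which attains the maximum in the definition of $\Gamma_n$, with $k\le m/2$. If $k\le2^{10}$, then
\[\delta(m,k)\le\frac k2\log k\le5k\log2\le5\log\binom mk,\]
as required. Suppose that $k>2^{10}$, and put $y=\log(2m/k)\ge\log4$. Since
\[\binom mk\ge\Big(\frac m{2k}\Big)^k\binom{2k}k\ge\frac{(2m/k)^k}{2\sqrt k},\]
we have $\log\binom mk\ge0.997\,ky$. Apply Proposition \ref{prop:ind} with
\[\gamma=\Gamma_n+\tfrac12,\qquad\eta=\frac k{100m},\qquad N=\Big\lceil\frac{140^2m}k\Big\rceil .\]
Then $2N\le141^2e^y$ and $1/\eta=50e^y$, so that
\[\frac{\delta(m,k)}k\le\frac y2+\log141+\gamma\Big(\frac1{25}+\frac{y+\log50}{30}\Big)\le(4.07+0.157\gamma)\,y .\]
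Hence $0.997\,\Gamma_n\le4.07+0.157(\Gamma_n+\frac12)$, which implies $\Gamma_n<5$. This proves the first bound.

We may now apply Proposition \ref{prop:ind} with $\gamma=11/2$. For $1\le k\le n/2$, take
\[\eta=\frac k{22n},\qquad\ell=\log\frac{22n}k,\qquad N=\Big\lceil\frac{(26\ell)^2n}k\Big\rceil .\]
Each of the two terms of $\Phi(n,k)$ which involve $\gamma$ is then at most $k$. Moreover $2N\le(37\ell)^2n/k$ and $\ell\le\frac94\log(en/k)$. Therefore
\[\frac{\delta(n,k)}k\le\frac12\log\frac nk+\log\log\frac{en}k+\log\frac{333}4+2,\]
and $\log\frac{333}4+2<7$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Theorem A follows from Propositions \ref{prop:red} and \ref{prop:final}. The same propositions give the inclusions of Theorem B for each factor $\Lambda^{k_j}\oE_j$. We take their tensor product and use \eqref{eq:tens}. Comparing the dimensions of the steps of the two filtrations gives the statement on successive slopes.
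\end{proof}

\subsection{Consequences}\label{sub:cons}
Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ be a partition whose columns have lengths $k_1,\dots,k_m$. The \emph{Weyl module} $\oW_\lambda(\oE)$ is the subbundle of $\bigotimes_j\Lambda^{k_j}\oE$ whose generic fibre is the irreducible component of highest weight $\lambda$.

\begin{coro}
For every hermitian vector bundle $\oE$ of rank $n$,
\[\mumax\big(\oW_\lambda(\oE)\big)\le\sum_{i=1}^n\lambda_i\,\mua_i(\oE)+\sum_{j=1}^m\varepsilon(n,k_j).\]
\end{coro}

\begin{proof}
Apply Theorem B, and note that $\sum_jP_{\oE}(k_j)=\sum_i\lambda_i\mua_i(\oE)$.
\end{proof}

For a Euclidean lattice $\oW$, let $\min(\oW)$ be the length of a shortest non-zero vector. Minkowski's theorem gives $0\le\mumax(\oW)+\log\min(\oW)\le\frac12\log\rk W$ (see \cite[\S1.3]{BC}). Theorem A therefore determines the minimum of an exterior power up to a bounded power of its rank.

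\begin{coro}
For every Euclidean lattice $\oE$ of rank $n$ and every $k\le n$,
\[\binom nk^{-5}\le e^{P_{\oE}(k)}\min(\Lambda^k\oE)\le\binom nk^{1/2}.\]
In particular, if $\oE$ is semistable of covolume one, every non-zero element of $\Lambda E$, decomposable or not, has length at least $32^{-n}$.
\end{coro}

\subsection{On the size of the error term}
By Proposition \ref{prop:red}, Problem \ref{pb} asks whether $\delta$ vanishes identically. It does for $n\le4$. Indeed the only non-trivial case is $(n,k)=(4,2)$. There no subspace is geometrically stable, because the Grassmannians of a six-dimensional space have dimension at most $9$ while $\mathrm{SL}_4$ has dimension $15$. So Proposition \ref{prop:unst} applies. In general we have the following alternative.

\begin{prop}\label{prop:dich}
Either Problem \ref{pb} has a positive answer, or there is a constant $c>0$ such that
\[c\,\min(k,n-k)\le\delta(n,k)\le5\log\binom nk\]
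whenever $\min(k,n-k)$ is large enough. In the second case $\max_k\delta(n,k)$ has exact order $n$.
\end{prop}

\begin{proof}
Suppose that $\delta(n_0,k_0)>0$, and put $q=\lfloor\min(k,n-k)/n_0\rfloor$. Then $qk_0\le k$ and $q(n_0-k_0)\le n-k$. Lemma \ref{lem:delta} gives $\delta(n,k)\ge q\,\delta(n_0,k_0)$. The upper bound is Proposition \ref{prop:final}.
\end{proof}

\begin{rema}
When $k/n$ tends to zero, the two sides in Proposition \ref{prop:dich} differ by a factor of order $\log(n/k)$. We do not know whether $\delta(n,k)=O(k)$ uniformly in $n$.
\end{rema}

\end{document}
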